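\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\veps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\dav}{d_{\mathrm{av}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Global existence for supercritical DMNLS]{Global existence for mass--supercritical dispersion managed nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the nonlinear Schr\"odinger equation on $\R^3$ with nonlinearity $|u|^\alpha u$, strong dispersion management of period $2\veps$, and positive average dispersion. Let $4/3<\alpha<8/3$, a mass--supercritical range which contains the Kerr nonlinearity. We prove that radial data of any size in $H^1$ give solutions which exist for all time, once $\veps$ is below a threshold depending only on that size. These solutions follow the averaged equation on every time interval of fixed length, uniformly in the position of the interval. The underlying a priori bound fails for $8/3\le\alpha<4$. For $\alpha$ slightly above $4/3$ we obtain global existence without any symmetry assumption.
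\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Cauchy problem
\begin{equation}\label{eq:main}
\begin{cases}
i\partial_tu+\Bigl(\dav+\frac1\veps d_0\bigl(\frac t\veps\bigr)\Bigr)\Delta u+|u|^\alpha u=0,\\
u(0)=\vphi\in H^1(\R^n),
\end{cases}
\end{equation}
where $\dav>0$, $\veps>0$ is small, and $d_0$ is the $2$-periodic function equal to $1$ on $[0,1)$ and to $-1$ on $[1,2)$. This is the regime of strong dispersion management. For $n=1$ it models optical fibers \cite{GT,ZGJT}. In higher dimensions, periodic dispersion has been proposed as a way to stabilize pulses and condensates in optical lattices \cite{ABS}.

Equation \eqref{eq:main} alternates between a focusing and a defocusing equation. It conserves the mass but no energy. Above the mass--critical power $\alpha=4/n$ the mass does not exclude blowup, and a basic question is whether the management does.

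Averaging suggests that it does. Let $u_\veps$ be the maximal solution of \eqref{eq:main}, and put
\[
T_\sigma=e^{i\sigma\Delta},\qquad D(t)=\int_0^td_0(s)\,ds,\qquad v_\veps(t)=T_{D(t/\veps)}^{-1}u_\veps(t).
\]
As $\veps\to0$, $v_\veps$ is described by the averaged equation of Gabitov and Turitsyn,
\begin{equation}\label{eq:GT}
i\partial_tv+\dav\Delta v+\int_0^1T_\sigma^{-1}\bigl(|T_\sigma v|^\alpha T_\sigma v\bigr)\,d\sigma=0,
\end{equation}
which conserves the energy
\[
E(v)=\dav\|\nabla v\|_{L^2}^2-\frac2{\alpha+2}\int_0^1\|T_\sigma v\|_{L^{\alpha+2}}^{\alpha+2}\,d\sigma .
\]
At fixed mass the last term is $O(\|\nabla v\|_{L^2}^{n\alpha/2-2})$, so the critical power moves from $4/n$ to $8/n$. Accordingly, \eqref{eq:GT} is globally well--posed in $H^1(\R)$ for $\alpha<8$, see \cite{CHuL}. The same follows in $H^1(\R^3)$ for $4/3<\alpha<8/3$ from the local theory in \cite{KM}.

Much less is known for \eqref{eq:main} itself. Antonelli, Saut and Sparber \cite{ASS} proved global existence for $\alpha<4/n$, and for $\alpha=4/n$ below a sharp mass threshold. For the cubic equation on $\R^3$, Murphy and Van Hoose \cite{MV} proved scattering for small data and constructed blowup solutions. They point to the lack of a conserved energy as the obstacle to a large data theory. Global--in--time averaging was obtained in \cite{CMV} for the cubic equation on $\R^2$ under fast management, when the averaged solution has finite global space--time norms.

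For $n=1$, the averaging that leads to \eqref{eq:GT} was justified on bounded time intervals in \cite{ZGJT,CKL} for $\alpha=2$, and by Choi and Lee \cite{CL} for all $\alpha\ge2$. It is stated in \cite{CL}, as a consequence, that $u_\veps$ is global for $4\le\alpha<8$ and small $\veps$. However, the averaging theorem gives existence on $[-M,M]$ only for $\veps$ below a threshold that depends on $M$. For $\alpha>4$ it therefore shows that the lifespan tends to infinity, but not that it is infinite. To our knowledge, existence for all time for data of arbitrary size, radial or not, has not been proved for \eqref{eq:main} for any $\alpha>4/n$ in any dimension.

We prove it in dimension three, where the Kerr nonlinearity $\alpha=2$ lies between the two critical powers. Our main result covers the whole range between them.

\begin{theorem}\label{thm:radial}
Let $n=3$, $\dav>0$, $4/3<\alpha<8/3$, and $R>0$. There exist $\veps_0>0$ and $C>0$ such that, for every $0<\veps\le\veps_0$ and every radial $\vphi$ with $\|\vphi\|_{H^1}\le R$, the solution of \eqref{eq:main} is global, $u_\veps\in\mathcal C(\R,H^1(\R^3))$. Moreover,
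\begin{equation}\label{eq:bound}
\sup_{t\in\R}\|u_\veps(t)\|_{L^6}+\sup_{|t-s|\le1}\|v_\veps(t)-T_{\dav(t-s)}v_\veps(s)\|_{H^1}\le C.
\end{equation}
\end{theorem}

The bound \eqref{eq:bound} yields an averaging theorem that does not deteriorate with time.

\begin{corollary}\label{cor:av}
In the setting of Theorem \ref{thm:radial}, let $v^{(s)}$ be the solution of \eqref{eq:GT} with $v^{(s)}(s)=v_\veps(s)$. For every $M>0$ there is $C_M$ such that, for sufficiently small $\veps$,
\[
\sup_{s\ge0}\ \sup_{s\le t\le s+M}\|v_\veps(t)-v^{(s)}(t)\|_{L^2\cap L^{\alpha+2}}\le C_M\,\veps^{\frac{4-\alpha}{2\alpha+4}}.
\]
\end{corollary}

Near the mass--critical power the symmetry can be dropped.

\begin{theorem}\label{thm:general}
Let $n=3$. There is an absolute constant $\alpha_*>4/3$ with the following property. For $\dav>0$, $4/3<\alpha\le\alpha_*$, and $R>0$, there exists $\veps_0>0$ such that $u_\veps$ is global for every $0<\veps\le\veps_0$ and every $\vphi$ with $\|\vphi\|_{H^1}\le R$.
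\end{theorem}

\begin{remark}
(i) No condition is imposed on $E(\vphi)$, and the averaged solution need not scatter. The dependence of $\veps_0$ on $R$ is necessary, since for fixed $\veps$ large radial data can blow up within the first focusing step \cite{MV}.

(ii) The exponent $8/3$ is optimal for \eqref{eq:bound}, see Proposition \ref{prop:sharp}.

(iii) The range in Theorem \ref{thm:general} does not depend on the size of the data, but it is narrow. We take $\alpha_*=4/3+1/3600$ and do not optimize. The nonradial Kerr case and the one--dimensional statement of \cite{CL} are not settled here.
\end{remark}

We do not try to show that $E$ is almost conserved for all time. Instead we bound the kinetic energy produced in one unit of time. Let $\Gamma(t)=\dav t+D(t/\veps)$ be the accumulated dispersion. We cut the Duhamel integral along a level set of $\Gamma(t)-\dav t/2$, rather than at a fixed time. The kinetic energy of the part ahead of the cut has two sources. One is the potential energy at the local maxima of $\Gamma$. The other is the interaction with the part behind the cut. After averaging over the level, this interaction has the kernel $\min\{\tau^{1-\beta},\tau^{-\beta}\}$ with $\beta=3\alpha/4$, which is integrable exactly when $4/3<\alpha<8/3$. Both sources are sublinear in the energy to be bounded. Averaging errors enter only over a bounded time, and so they do not accumulate.

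The separation of the recent from the remote past and the pairing of two Duhamel integrals are inspired by Tao \cite{T04}, where a uniform $H^1$ bound is a hypothesis. The proof of Theorem \ref{thm:general} also uses Bourgain's high--low method \cite{B}.

Section \ref{sec:pre} contains notation and linear estimates. Theorem \ref{thm:radial} is proved in Section \ref{sec:rad}, Corollary \ref{cor:av} and the optimality of $8/3$ in Section \ref{sec:av}, and Theorem \ref{thm:general} in Section \ref{sec:gen}.

\section{Preliminary Results}\label{sec:pre}

From now on $n=3$ and $4/3<\alpha<4$. After rescaling $t$, $u$, and $\veps$, we may assume $\dav=1$. We also assume $\veps\le1/2$. We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$, and
\[
r=\alpha+2,\qquad\gamma=\frac32-\frac3r<1,\qquad F(g)=|g|^\alpha g,\qquad P(g)=\frac2r\|g\|_r^r.
\]
Constants implicit in $\lesssim$ depend only on $\alpha$ and $R$. We use freely the dispersive estimate $\|T_\sigma g\|_p\lesssim|\sigma|^{3/p-3/2}\|g\|_{p'}$ for $p\ge2$, and the Strichartz estimates for admissible pairs, $2/q+3/p=3/2$ with $2\le p\le6$, see \cite{KT}. We also use the smoothing estimate of Kato and Yajima \cite{KY},
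\begin{equation}\label{eq:KY}
\bigl\||x|^{-a}T_\sigma g\bigr\|_{L^2(\R\times\R^3)}\lesssim\|g\|_{\dot H^{a-1}},\qquad1/2<a\le1 .
\end{equation}

Let $t_k=k\veps$. We call $J_k=[t_k,t_{k+1}]$ a \emph{step}, and we call $t_k$ a \emph{peak} if $k$ is odd. On $J_k$ we have $\Gamma'=1+(-1)^k/\veps$. Moreover, $t\le\Gamma(t)\le t+1$, and $\Gamma(t)=t+1$ at the peaks.

On each step, \eqref{eq:main} is a standard energy--subcritical equation. Hence, see \cite{Caz,ASS}, there is a unique maximal solution $u\in\mathcal C([0,T^*),H^1)$, it belongs to $L^q_{\rm loc}W^{1,p}$ for admissible $(q,p)$, and $\|\nabla u(t)\|_2\to\infty$ as $t\to T^*$ if $T^*<\infty$. The mass is conserved, and $\Gamma'\|\nabla u\|_2^2-P(u)$ is constant on each step. The profile $f(t)=T_{-\Gamma(t)}u(t)=T_{-t}v_\veps(t)$ therefore satisfies
\begin{equation}\label{eq:profile}
f'=iT_{-\Gamma}F(u)\in L^1_{\rm loc}H^1,\qquad\|f\|_2\le R,\qquad\frac d{dt}\|\nabla f\|_2^2=\frac1{\Gamma'}\frac d{dt}P(u).
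\end{equation}
We set $f(t)=\vphi$ for $t<0$. The function $\overline{u(\veps-t)}$ solves the same equation, and both of our proofs give $\|u(\veps)\|_{H^1}\lesssim1$. So it suffices to treat positive times.

Fix $0\le M<T^*$. For a function $G$ on $[0,M]\times\R^3$ let
\[
[G]_{q,p}=\sup_{k\ge0}\Bigl(\frac1\veps\int_{J_k\cap[0,M]}\|G(t)\|_p^q\,dt\Bigr)^{1/q},\qquad B=[F(u)]_{1,1}.
\]
These norms increase with $q$, and $\int_I\|G\|_p\,dt\le(|I|+2\veps)[G]_{1,p}$ for every interval $I\subset[0,M]$. The first lemma transfers estimates for free waves to a single step.

\begin{lemma}\label{lem:transfer}
Let $J$ be a closed subinterval of a step, $\mathcal H$ a closed subspace of some $H^s$, and $1\le p,q\le\infty$. Let $L_\sigma$ be linear operators with $\|L_\sigma g\|_{L^q_\sigma(\Gamma(J),L^p)}\le C_1\|g\|_{\mathcal H}$. Then every $g:J\to\mathcal H$ with integrable derivative satisfies
\[
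\veps^{-1/q}\|L_{\Gamma(t)}g(t)\|_{L^q(J,L^p)}\lesssim C_1\Bigl(\|g(\min J)\|_{\mathcal H}+\int_J\|g'\|_{\mathcal H}\,dt\Bigr).
\]
\end{lemma}

\begin{proof}
Write $g(t)=g(\min J)+\int_J1_{s<t}\,g'(s)\,ds$, apply Minkowski's inequality, and substitute $\sigma=\Gamma(t)$.
\end{proof}

\begin{lemma}\label{lem:past}
If $b\le M$ and $\sigma\ge b+2$, then
\[
\|f(b)-\vphi\|_2\le2R,\qquad\|T_\sigma(f(b)-\vphi)\|_\infty\lesssim(\sigma-b)^{-1/2}B .
\]
\end{lemma}

\begin{proof}
The first bound is mass conservation. For $b>0$ the second norm is at most a constant times $\int_0^b(\sigma-s-1)^{-3/2}\|F(u(s))\|_1\,ds$.
\end{proof}

Next we describe the cuts. Let
\[
h(t)=\Gamma(t)-t/2,\qquad\cA_c=\{t\ge0:h(t)\ge c\}.
\]

\begin{lemma}\label{lem:cut}
{\rm(i)} The set $\cA_c$ contains every $t\ge\max\{0,2c\}$ and no $t<2c-2$. Its intersection with each step is an interval or empty.

{\rm(ii)} If $s<t$ and $h(s)<h(t)$, then $\Gamma(t)-\Gamma(s)\ge\max\{h(t)-h(s),(t-s)/2\}$.

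{\rm(iii)} If $\pi\ge0$ is absolutely continuous, then
\[
\int_{\cA_c\cap[0,t]}\frac{\pi'(s)}{\Gamma'(s)}\,ds\le\veps\pi(t)+3\veps\sum_{\text{\rm peaks }t_k\in\cA_c\cap[0,t]}\pi(t_k).
\]
\end{lemma}

\begin{proof}
We have $t/2\le h(t)\le t/2+1$, and $h$ increases on even steps and decreases on odd steps. This gives (i). Part (ii) follows from $\Gamma(t)-\Gamma(s)=h(t)-h(s)+(t-s)/2$.

For (iii), let $[s_1,s_2]=\cA_c\cap[0,t]\cap J_k$. If $k$ is even, then $s_2$ is a peak or equals $t$, and the contribution is $(\pi(s_2)-\pi(s_1))/\Gamma'\le\veps\pi(s_2)$. If $k$ is odd, then $s_1$ is a peak, and the contribution is $(\pi(s_1)-\pi(s_2))/|\Gamma'|\le2\veps\pi(s_1)$.
\end{proof}

The last two lemmas concern radial functions. In them, and in Section \ref{sec:rad}, we assume $\alpha<8/3$ and put
\[
\beta=\frac{3\alpha}4\in(1,2),\qquad\theta=\beta-\frac32\in\Bigl(-\frac12,\frac12\Bigr),\qquad a=\frac\beta2\in\Bigl(\frac12,1\Bigr).
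\]
We also fix $\mu$ with
\begin{equation}\label{eq:mu}
\max\{\alpha,2\beta-1\}<\mu<\frac{2\alpha\beta}{\beta+1},\qquad\text{so that}\quad\lambda:=\frac{2\alpha}\mu-1\in\Bigl(\frac1\beta,1\Bigr).
\end{equation}
This is possible because $\beta>1$ and $(2\beta-1)(\beta+1)<\frac83\beta^2=2\alpha\beta$.

\begin{lemma}\label{lem:weight}
For radial $g\in L^2$ and intervals $I$ with $|I|\le2$,
\[
\int_I\!\int|x|^{2\theta+2a}|T_\sigma g|^{2\alpha}\,dx\,d\sigma\lesssim\|g\|_2^{2\alpha},\qquad
\int_I\!\int|x|^{2\theta}|T_\sigma g|^{\mu}\,dx\,d\sigma\lesssim\|g\|_2^{\mu}.
\]
\end{lemma}

\begin{proof}
Call $(p,\nu)$ good if $\int_I\int|x|^\nu|T_\sigma g|^p\lesssim\|g\|_2^p$ for radial $g$. The pair $(2,0)$ is good, and so is $(2,-2)$ by \eqref{eq:KY}. The odd extension of $|x|T_\sigma g$ is a free wave on $\R$, so $(6,4)$ is good by the one--dimensional $L^6_{\sigma,x}$ Strichartz estimate. By H\"older's inequality, $(p,\nu)$ is good if
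\begin{equation}\label{eq:triangle}
2\le p\le6,\qquad3p/2-5\le\nu\le p-2 .
\end{equation}
It is also good if $1\le p<2$ and $p/2-3<\nu<3p/2-3$. To see this, apply H\"older's inequality with $T_\sigma g\in L^2$ on $|x|\ge1$ and with $|x|^{-1}T_\sigma g\in L^2$ on $|x|\le1$.

The pair $(2\alpha,2\theta+2a)=(2\alpha,9\alpha/4-3)$ satisfies \eqref{eq:triangle} since $\alpha<8/3$. If $\mu\ge2$, then so does $(\mu,2\beta-3)$, since $2\beta-1<\mu<\frac{8\beta^2}{3(\beta+1)}\le\frac43(\beta+1)$. If $\mu<2$, this pair is good because $4\beta/3<\mu<4\beta$.
\end{proof}

\begin{lemma}\label{lem:disp}
For radial $G\in H^1$ and $\tau\ne0$,
\[
|T_\tau\nabla G(x)|\lesssim|\tau|^{-\beta}|x|^\theta\,\bigl\||y|^\theta\nabla G\bigr\|_1 .
\]
\end{lemma}

\begin{proof}
Write $\nabla G(\varrho\omega)=G'(\varrho)\omega$ with $\omega\in S^2$. Then
\[
T_\tau\nabla G(x)=(4\pi i\tau)^{-3/2}\int_0^\infty e^{i(|x|^2+\varrho^2)/4\tau}G'(\varrho)\int_{S^2}e^{-i\varrho x\cdot\omega/2\tau}\omega\,d\omega\ \varrho^2d\varrho .
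\]
With $s=\varrho|x|/(2|\tau|)$, the inner integral has modulus $4\pi|(\sin s/s)'|\lesssim\min\{s,1/s\}\le s^\theta$. The formula is justified by first truncating $G'$ to compact subsets of $(0,\infty)$.
\end{proof}

\section{Global Existence for Radial Data}\label{sec:rad}

In this section $\vphi$, and hence $u(t)$, is radial. Define
\[
N=1+R+\sup_{\substack{s,t\in[0,M]\\|t-s|\le1}}\|\nabla f(t)-\nabla f(s)\|_2,\qquad
\Lambda=\sup_{k\ge0}\int_{J_k\cap[0,M]}\|f'(t)\|_{H^1}\,dt .
\]
We work under the bootstrap hypothesis
\begin{equation}\label{eq:boot}
N\le A,\qquad\Lambda\le1 .
\end{equation}
We write $C_A$ for constants that also depend on $A$, and $o_A(1)$ for quantities that tend to zero with $\veps$ for fixed $A$. Both are uniform in $M$ and $\vphi$. Since $\Lambda\le1$, Lemmas \ref{lem:transfer} and \ref{lem:weight} give
\begin{equation}\label{eq:mass}
[u]_{q,p}+\bigl[|x|^{\theta+a}|u|^\alpha\bigr]_{2,2}+\bigl[|x|^{2\theta}|u|^\mu\bigr]_{1,1}\lesssim1
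\end{equation}
for admissible $(q,p)$.

\begin{lemma}\label{lem:pot}
We have $B^{2/3}\lesssim N^{\beta-1}$. For $t\in[0,M]$ we have $\sup_{\sigma\ge t-1}\|T_\sigma f(t)\|_6\lesssim N$ and
\[
\int_{t-1}^{t+2}P(T_\sigma f(t))\,d\sigma+\Bigl(\int_{t-1}^{t+2}\|F(T_\sigma f(t))\|_{6/5}\,d\sigma\Bigr)^2\lesssim N^{2\beta-2}.
\]
\end{lemma}

\begin{proof}
Let $m=2/(2-\beta)$ and $S=[u]_{m,6}$. Interpolation between the $L^2L^6$ Strichartz estimate and the Sobolev inequality gives
\begin{equation}\label{eq:m6}
\|T_\sigma g\|_{L^m_\sigma L^6}\lesssim\|g\|_2^{2-\beta}\|\nabla g\|_2^{\beta-1}.
\end{equation}
We use the splitting
\begin{equation}\label{eq:split}
f(t)=\bigl(\vphi+f(t)-f(b)\bigr)+\bigl(f(b)-\vphi\bigr).
\end{equation}
On $J_k$ take $b=t_k-2$. Then \eqref{eq:m6} and Lemma \ref{lem:past}, together with $\|f(t)-f(t_k)\|_{H^1}\le1$, give $S\lesssim N^{\beta-1}+B^{2/3}$.

By H\"older's inequality,
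\begin{equation}\label{eq:holder}
\|g\|_r^r\le\|g\|_{3\alpha/2}^\alpha\|g\|_6^2,\qquad\|F(g)\|_{6/5}\le\|g\|_{3\alpha/2}^\alpha\|g\|_6 .
\end{equation}
The admissible pair $(q,3\alpha/2)$ has $\alpha/q=\beta-1=1-2/m$, so $[u]_{r,r}^r\lesssim S^2$ by \eqref{eq:mass}. Since $\|F(g)\|_1\le\|g\|_2^{2/\alpha}(\|g\|_r^r)^{1-1/\alpha}$, we get $B^{2/3}\lesssim S^{\frac43(1-1/\alpha)}$. The exponent is less than one and $S$ is finite. Hence $S+B^{2/3}\lesssim N^{\beta-1}$.

The remaining claims follow from \eqref{eq:split} with $b=t-3$, Lemma \ref{lem:past}, \eqref{eq:m6}, and \eqref{eq:holder}.
\end{proof}

The next lemma is where the symmetry gives a gain. Let
\[
\cF=\bigl[|x|^\theta\nabla F(u)\bigr]_{1,1}.
\]

\begin{lemma}\label{lem:F}
There is $\kappa_0=\kappa_0(\alpha)>0$ such that $\cF\lesssim N^{1-\kappa_0}$. Moreover, $\Lambda\le C_A\veps$.
\end{lemma}

\begin{proof}
Fix $k$ and an integer $l\ge2$. In this proof the brackets on the right--hand sides refer to the step $J_k$ only. For $t\in J_k$ write $f(t)=z(t)+\sum_{j\ge l}g_j$, where
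\[
z(t)=\vphi+f(t)-f(t_k-l),\qquad g_j=f(t_k-j)-f(t_k-j-1).
\]
Recall that $|\nabla F(u)|\lesssim|u|^\alpha|\nabla u|$. Since $\|z(t_k)\|_2\lesssim1$ and $\|\nabla z(t_k)\|_2\lesssim lN$, the estimates \eqref{eq:KY}, \eqref{eq:mass} and Lemma \ref{lem:transfer} give
\[
\bigl[|x|^\theta|u|^\alpha\nabla T_\Gamma z\bigr]_{1,1}\le\bigl[|x|^{\theta+a}|u|^\alpha\bigr]_{2,2}\bigl[|x|^{-a}\nabla T_\Gamma z\bigr]_{2,2}\lesssim(lN)^a .
\]
Taking $l>M$ shows in particular that $\cF$ is finite.

If $t\in J_k$ and $s\le t_k-j$, then $\Gamma(t)-\Gamma(s)\ge j-1$. Thus Lemma \ref{lem:disp} gives
\begin{equation}\label{eq:gj}
|\nabla T_{\Gamma(t)}g_j(x)|\lesssim j^{-\beta}|x|^\theta\cF .
\end{equation}
We apply \eqref{eq:gj} to the factor $|\nabla T_\Gamma g_j|^\lambda$, and the bound $\|\nabla g_j\|_2\le N$ to the factor $|\nabla T_\Gamma g_j|^{1-\lambda}$. As $\mu=2\alpha/(1+\lambda)$, H\"older's inequality yields
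\[
\int|x|^\theta|u|^\alpha|\nabla T_\Gamma g_j|\,dx\lesssim(j^{-\beta}\cF)^\lambda N^{1-\lambda}\Bigl(\int|x|^{2\theta}|u|^\mu\,dx\Bigr)^{\frac{1+\lambda}2}.
\]
Average over $J_k$, use \eqref{eq:mass}, and sum over $j$. Since $\lambda\beta>1$,
\[
\cF\lesssim(lN)^a+l^{1-\lambda\beta}\cF^\lambda N^{1-\lambda},\qquad\text{and hence}\qquad\cF\lesssim(lN)^a+l^{-\frac{\lambda\beta-1}{1-\lambda}}N .
\]
Choosing $l$ comparable to $N^{(1-a)/2}$ proves the first claim.

Now take $l=2$. Summing \eqref{eq:gj} and treating $|x|\le1$ and $|x|\ge1$ separately, we find
\[
\|F(u)\|_{H^1}\lesssim\|u\|_\infty^\alpha(N+\cF)+\cF\,\bigl\||x|^{\theta+a}|u|^\alpha\bigr\|_2 .
\]
The pair $(8/3,4)$ is admissible and $W^{1,4}\subset L^\infty$. So Lemmas \ref{lem:transfer} and \ref{lem:past} give $[u]_{8/3,\infty}\lesssim N+B$. Integrating over $J_k$ and using \eqref{eq:mass}, we obtain $\Lambda\le C_A\veps$.
\end{proof}

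We now compare one step of \eqref{eq:main} with the averaged equation. Let $f_k=f(t_k)$ and
\[
\la Q\ra(t,g)=\int_t^{t+1}T_{-\sigma}F(T_\sigma g)\,d\sigma,\qquad\|g\|_Z=\|g\|_2+\sup_{\sigma\in\R}\|T_\sigma g\|_r .
\]
Then $\|g\|_Z\lesssim\|g\|_{H^1}$. The dispersive estimate, applied directly and in a $TT^*$ argument, gives
\begin{equation}\label{eq:Z}
\Bigl\|\int_IT_{-\sigma}G(\sigma)\,d\sigma\Bigr\|_Z\lesssim|I|^{1-\gamma}\sup_{\sigma\in I}\|G(\sigma)\|_{r'}
\end{equation}
for intervals $I$ with $|I|\le2$. Note also that $F:L^r\to L^{r'}$ is Lipschitz on bounded sets.

\begin{lemma}\label{lem:step}
If $J_k\subset[0,M]$, then
\begin{equation}\label{eq:step}
\|f_{k+1}-f_k-i\veps\la Q\ra(t_k,f_k)\|_Z\le C_A\veps^{2-\gamma}.
\end{equation}
If $t\in[0,M]$, $\sigma,\sigma'\ge t-1$, and $|\sigma-\sigma'|\le\veps$, then
\begin{equation}\label{eq:cont}
\|T_\sigma f(t)-T_{\sigma'}f(t)\|_r=o_A(1).
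\end{equation}
\end{lemma}

\begin{proof}
Let $s(\sigma)$ be the inverse of $\Gamma$ on $J_k$. Then
\[
f_{k+1}-f_k=\frac i{|\Gamma'|}\int_{\Gamma(J_k)}T_{-\sigma}F\bigl(T_\sigma f(s(\sigma))\bigr)\,d\sigma .
\]
Here $1/|\Gamma'|=\veps+O(\veps^2)$, and $\|f(s(\sigma))-f_k\|_{H^1}\le C_A\veps$ by Lemma \ref{lem:F}. The interval $\Gamma(J_k)$ differs from $[t_k,t_k+1]$ by an interval of length $\veps$. So \eqref{eq:step} follows from \eqref{eq:Z} and Lemma \ref{lem:pot}.

For \eqref{eq:cont}, use \eqref{eq:split} with $b=t-l$ and $l\ge3$. By the embedding $\dot H^\gamma\subset L^r$ and Lemma \ref{lem:past}, the norm is at most $C_A(l\veps^{(1-\gamma)/2}+l^{-\gamma/3})$. Now let $l$ tend to infinity slowly as $\veps\to0$.
\end{proof}

\begin{lemma}\label{lem:peaks}
For every interval $I\subset[0,M]$ with $|I|\le5$,
\[
\veps\sum_{\text{\rm peaks }t_k\in I}P(u(t_k))\lesssim N^{2\beta-2}+o_A(1).
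\]
\end{lemma}

\begin{proof}
Let $V(t,g)=\int_t^{t+1}(\sigma-t)P(T_\sigma g)\,d\sigma$, and let $J_k\subset[0,M]$. Put
\[
\Omega(\sigma,\sigma')=\re\la F(T_\sigma f_k),\,iT_{\sigma-\sigma'}F(T_{\sigma'}f_k)\ra .
\]
This kernel is antisymmetric and bounded by $C_A|\sigma-\sigma'|^{-\gamma}$. By Taylor's formula and \eqref{eq:step}, with integrals over $[t_k,t_k+1]^2$,
\begin{align*}
V(t_k,f_{k+1})-V(t_k,f_k)&=2\veps\iint(\sigma-t_k)\,\Omega\,d\sigma\,d\sigma'+\veps\,o_A(1)\\
&=\veps\iint(\sigma-\sigma')\,\Omega\,d\sigma\,d\sigma'+\veps\,o_A(1).
\end{align*}
The dispersive estimate gives $|\sigma-\sigma'||\Omega|\lesssim\|F(T_\sigma f_k)\|_{6/5}\|F(T_{\sigma'}f_k)\|_{6/5}$. So the last double integral is $O(N^{2\beta-2})$ by Lemma \ref{lem:pot}.

Since $\partial_tV(t,g)=P(T_{t+1}g)-\int_t^{t+1}P(T_\sigma g)\,d\sigma$, Lemma \ref{lem:pot} now yields
\[
V(t_{k+1},f_{k+1})-V(t_k,f_k)=\int_{J_k}P(T_{t+1}f_{k+1})\,dt+\veps\bigl(O(N^{2\beta-2})+o_A(1)\bigr).
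\]
The integral is nonnegative. If $t_{k+1}$ is a peak, it equals $\veps P(u(t_{k+1}))+\veps\,o_A(1)$ by \eqref{eq:cont}. Sum over the steps from the one ending at the first peak in $I$ to the one ending at the last. The claim follows because $0\le V(t_k,f_k)\lesssim N^{2\beta-2}$.
\end{proof}

The following proposition is the main estimate.

\begin{proposition}\label{prop:key}
Under \eqref{eq:boot}, we have $N^2\lesssim N^{2\beta-2}+\cF^2+o_A(1)$.
\end{proposition}

\begin{proof}
Let $0\le b_1\le b_2\le M$ with $b_2-b_1\le1$. For $c\in[b_1/2-1,b_1/2]$ define
\[
z_c(t)=\vphi+\int_{\cA_c\cap[0,t]}f'(s)\,ds .
\]
By Lemma \ref{lem:cut}(i), $f(b_2)-f(b_1)=z_c(b_2)-z_c(b_1)$, and $\cA_c\cap[0,b_2]$ is contained in $I=[\max\{0,b_1-4\},b_2]$. Since $f(s)-z_c(s)=\int_{[0,s]\setminus\cA_c}f'$, we have
\begin{align*}
\|\nabla z_c(t)\|_2^2={}&\|\nabla\vphi\|_2^2+\int_{\cA_c\cap[0,t]}\frac d{ds}\|\nabla f(s)\|_2^2\,ds\\
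&-2\re\int_0^t\!\!\int_0^s1_{h(s')<c\le h(s)}\la\nabla f'(s),\nabla f'(s')\ra\,ds'\,ds .
\end{align*}
For $t\le b_2$, the second term is bounded above by a constant times $N^{2\beta-2}+o_A(1)$. This follows from \eqref{eq:profile}, Lemma \ref{lem:cut}(iii) with $\pi=P(u)$, and Lemma \ref{lem:peaks}. We use this for $t=b_1$ and $t=b_2$ and integrate over $c$. The result is
\[
\|\nabla f(b_2)-\nabla f(b_1)\|_2^2\lesssim N^{2\beta-2}+o_A(1)+\mathcal I,
\]
where
\[
\mathcal I=\int_I\int_0^s\min\bigl\{1,(h(s)-h(s'))_+\bigr\}\,|\la\nabla f'(s),\nabla f'(s')\ra|\,ds'\,ds .
\]

The interval $I$ meets $O(1/\veps)$ steps. So the pairs $(s,s')$ in equal or adjacent steps contribute $O(\Lambda^2/\veps)$ to $\mathcal I$, which is at most $C_A\veps$ by Lemma \ref{lem:F}.

For the other pairs, let $\omega(\tau)=\min\{\tau^{1-\beta},\tau^{-\beta}\}$. This function is decreasing, and it is integrable on $(0,\infty)$ because $1<\beta<2$. Let $\phi(s)=\||x|^\theta\nabla F(u(s))\|_1$. By Lemma \ref{lem:disp} and Lemma \ref{lem:cut}(ii), where the integrand is nonzero it is at most a constant times
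\[
\omega(\Gamma(s)-\Gamma(s'))\,\phi(s)\phi(s')\le\omega\bigl((s-s')/2\bigr)\,\phi(s)\phi(s').
\]
The integral of $\phi$ over a step is at most $\veps\cF$. Hence these pairs contribute at most a constant times $\veps^{-1}\sum_{j\ge1}\omega(j\veps/2)(\veps\cF)^2\lesssim\cF^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:radial}]
Both $2\beta-2$ and $2-2\kappa_0$ are less than $2$. So Proposition \ref{prop:key} and Lemma \ref{lem:F} give a constant $A_0\ge1+R$, depending only on $\alpha$ and $R$, with the following property: if \eqref{eq:boot} holds and $\veps\le\veps_0(A)$, then $N\le A_0$ and $\Lambda\le1/2$.

Take $A=2A_0$. The quantities $N$ and $\Lambda$ are continuous in $M$, and they equal $1+R$ and $0$ at $M=0$. Hence \eqref{eq:boot} holds for all $M<T^*$. It follows that $\|\nabla u(t)\|_2\le A(2+t)$, and so $T^*=\infty$. The bound \eqref{eq:bound} follows from $N\le A$ and Lemma \ref{lem:pot}.
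\end{proof}

\section{Averaging Theorem}\label{sec:av}

\begin{proof}[Proof of Corollary \ref{cor:av}]
The estimates of Section \ref{sec:rad} now hold on $[0,\infty)$ with $A\lesssim1$. By \eqref{eq:Z} and Lemma \ref{lem:F},
\[
\|\la Q\ra(t,f(t))-\la Q\ra(t_k,f_k)\|_Z\lesssim\veps^{1-\gamma}\qquad\text{for }t\in J_k.
\]
Sum \eqref{eq:step} over the steps contained in $[s,t]$. The two incomplete steps contribute $O(\veps)$, so for $s\le t\le s+M$,
\[
\Bigl\|f(t)-f(s)-i\int_s^t\la Q\ra(t',f(t'))\,dt'\Bigr\|_Z\lesssim(1+M)\veps^{1-\gamma}.
\]
The function $g(t)=T_{-t}v^{(s)}(t)$ satisfies $g'=i\la Q\ra(t,g)$ and $g(s)=f(s)$. As long as $\|f-g\|_Z\le1$, Lemma \ref{lem:pot} and \eqref{eq:Z} give
\[
\|\la Q\ra(t,f)-\la Q\ra(t,g)\|_Z\lesssim\|f-g\|_Z .
\]
Gronwall's inequality and continuity yield $\|f(t)-g(t)\|_Z\le C_M\veps^{1-\gamma}$ for small $\veps$, uniformly in $s$. Finally, $1-\gamma=(4-\alpha)/(2\alpha+4)$.
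\end{proof}

We next show that \eqref{eq:bound} fails from $\alpha=8/3$ on. The argument adapts to \eqref{eq:main} the virial and pseudoconformal computations for \eqref{eq:GT} in \cite{CHoL,KM}. Its hypotheses hold for large multiples of any nonzero radial Schwartz function.

\begin{proposition}\label{prop:sharp}
Let $8/3\le\alpha<4$, $\vphi\in H^1(\R^3)$, $x\vphi\in L^2$, and $E(\vphi)<0$. Then there is $M>0$ such that
\[
\sup_{0\le t<\min\{M,T^*\}}\|\nabla u_\veps(t)\|_2\to\infty\qquad\text{as }\veps\to0 .
\]
\end{proposition}

\begin{proof}
Suppose that $\|u_\veps\|_{H^1}\le A$ on $[0,M]$ along a sequence $\veps\to0$. Since $2<\alpha<4$, the admissible pair $(\alpha,p)$ has $p>3$. So Lemma \ref{lem:transfer} gives $\Lambda\lesssim\veps A[u]_{\alpha,\infty}^\alpha\lesssim\veps A(A+\Lambda)^\alpha$, and $\Lambda\le C_A\veps$ by continuity in $M$. Hence \eqref{eq:step} holds with the same proof, and \eqref{eq:cont} follows from the $H^1$ bound.

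Put $b_k=M-t_k$, $\pi_k(\sigma)=P(T_\sigma f_k)$, and
\[
K_k=\|\nabla f_k\|_2^2,\qquad U_k=\int_{t_k}^{t_k+1}\pi_k(\sigma)\,d\sigma,\qquad Y(t)=\|xT_{M+1}f(t)\|_2^2 .
\]
By \eqref{eq:profile},
\[
K_{k+1}-K_k=\veps\bigl(\pi_k(t_k+1)-\pi_k(t_k)\bigr)+o(\veps).
\]
The same formula holds for $U_{k+1}-U_k$. Indeed, repeat the proof of Lemma \ref{lem:peaks} with the weight $1$ in place of $\sigma-t$; the double integral then vanishes by antisymmetry. Thus $K_k-U_k=E(\vphi)+o(1)$.

On each step, the pseudoconformal law \cite[Section 7.2]{Caz} reads
\[
\frac d{dt}\Bigl(Y-\frac{4(\Gamma-M-1)^2}{\Gamma'}P(u)\Bigr)=(6\alpha-8)(\Gamma-M-1)P(u).
\]
Since $6\alpha-8\ge8$, it follows that
\begin{align*}
Y(t_{k+1})-Y(t_k)&\le4\veps\bigl(b_k^2\pi_k(t_k+1)-(b_k+1)^2\pi_k(t_k)\bigr)-8\veps b_kU_k+o(\veps)\\
&\le4b_k^2(K_{k+1}-K_k)-8\veps b_kU_k+o(\veps).
\end{align*}
So the increment of $Y(t_k)-4b_k^2K_k$ is at most $8\veps b_kE(\vphi)+o(\veps)$. Summing over the steps in $[0,M]$ and letting $\veps\to0$, we get
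\[
0\le\|xT_{M+1}\vphi\|_2^2-4M^2\|\nabla\vphi\|_2^2+4M^2E(\vphi).
\]
As $\|xT_{M+1}\vphi\|_2\le\|x\vphi\|_2+2(M+1)\|\nabla\vphi\|_2$, this is impossible for large $M$.
\end{proof}

\section{Global Existence without Symmetry}\label{sec:gen}

Without symmetry, parts of the solution may travel at large velocities, and the proof of Lemma \ref{lem:F} breaks down. We therefore use Galilean invariant norms, and we estimate the kinetic energy in finitely many moving frames. Let $4/3<\alpha\le4/3+1/3600$, and put
\[
\rho=\frac1{20},\qquad\delta=\frac{3\alpha}2-2=r\gamma-2,\qquad y=(\alpha-1)\rho,\qquad\kappa=\alpha\rho-\delta .
\]
Then $0<2\delta<\rho y$ and $\rho<\kappa<2\rho$. Moreover,
\begin{equation}\label{eq:exps}
\frac{1-\kappa}{1-y}=1-\rho-\kappa',\qquad\text{where}\quad\kappa'=\frac{\rho y-\delta}{1-y}>\delta .
\end{equation}
For $-\rho\le\nu\le2\rho$ let $q_\nu=2/(\gamma-\nu)$, and let $\ell=q_\rho/(\alpha+1)$. The pair $(q_0,r)$ is admissible, and $\|T_\sigma g\|_{L^{q_\nu}_\sigma L^r}\lesssim\|g\|_{H^\nu}$ for $\nu\ge0$.

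If $G$ is supported in one step and $g(t)=\int_0^tT_{-\Gamma(s)}G(s)\,ds$, then
\begin{equation}\label{eq:duh}
\sup_t\|g(t)\|_2+[T_\Gamma g]_{q_{2\rho},r}\lesssim\veps[G]_{\ell,r'} .
\end{equation}
The first bound is the dual Strichartz estimate, as $\ell\ge q_0'$. The second is Young's inequality in the variable $\sigma$ with kernel $|\sigma|^{-\gamma}$. It applies because $1/\ell-1/q_{2\rho}<1-\gamma$, which is equivalent to $\delta<y$.

\begin{lemma}\label{lem:bil}
{\rm(i)} Suppose that the supports of $\hat g_1$ and $\hat g_2$ lie in a common ball of radius $100L$ and are at distance at least $L$. Then, for $0\le\nu\le\rho$,
\[
\|T_\sigma g_1\,T_\sigma g_2\|_{L^{q_{-\nu}/2}_\sigma L^{r/2}}\lesssim L^{-2\nu}\|g_1\|_2\|g_2\|_2 .
\]
{\rm(ii)} Let $|I|\le2$ and $\|g\|_2\lesssim1$, and suppose that $\|\hat g\|_{L^2(\mathsf C)}\lesssim\eta_1$ for every unit lattice cube $\mathsf C$. Then $\|T_\sigma g\|_{L^{q_{-\rho}}(I,L^r)}\to0$ as $\eta_1\to0$, uniformly in $g$ and $I$.
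\end{lemma}

\begin{proof}
Under the hypothesis of (i), Tao's bilinear restriction theorem \cite{T03}, after scaling and a Galilean transformation, states that
\[
\|T_\sigma g_1\,T_\sigma g_2\|_{L^p(\R\times\R^3)}\lesssim L^{3-5/p}\|g_1\|_2\|g_2\|_2\qquad\text{for }p>3/2 .
\]
Take $p=8/5$, which gives the factor $L^{-1/8}$. The Strichartz estimates bound the same product, with no such factor, in $L^{\tilde q}_\sigma L^{\tilde p}$ whenever $2/\tilde q+3/\tilde p=3$ and $1\le\tilde p\le3$. Interpolate the two bounds with weights $16\nu$ and $1-16\nu$. The exponent $\tilde p$ determined by $2/r=10\nu+(1-16\nu)/\tilde p$ lies in $[1,3]$, and (i) follows.

For (ii) we use the Whitney decomposition of \cite{TVV}. Fix a dyadic number $L_0\ge1$ and decompose $(T_\sigma g)^2$ into products over pairs of frequency cubes. The separated pairs of side $L\ge L_0$ contribute $O(L_0^{-2\rho})$ in $L^{q_{-\rho}/2}_\sigma L^{r/2}$, by (i) and the Cauchy--Schwarz inequality. The remaining sum, over equal or adjacent cubes of side $L_0$, is $O(1)$ in $L^1_x$. Its terms have boundedly overlapping Fourier supports, so it is $O(L_0^3\eta_1)$ in $L^2_x$. Since $1<r/2<2$, it suffices to choose $L_0$ large and then $\eta_1$ small.
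\end{proof}

The next construction is classical, see \cite[Section 2.6]{Ru}. We identify a Fourier multiplier with its symbol.

\begin{lemma}\label{lem:mult}
For every $m_0$ there is $m$ with the following property. If $\mathcal V$ is a union of at most $m_0$ unit lattice cubes, then there is a multiplier $0\le\psi\le1$ which equals $1$ on $\mathcal V$, is supported in $m$ unit balls, and has norm at most $2$ on every $L^p$.
\end{lemma}

\begin{proof}
Let $S_j$ be the $j$-fold sumset of $\mathcal V\cup(-\mathcal V)\cup[-1,1]^3$. It is covered by $(2j+1)^{m_0}$ cubes of side $2j$. Hence $|S_{j+1}|\le4|S_j|$ for some $j$ bounded in terms of $m_0$. Take $\psi=|S_j|^{-1}1_{S_{j+1}}*1_{S_j}$. By the Cauchy--Schwarz inequality and Plancherel's identity, its kernel has $L^1$ norm at most $(|S_{j+1}|/|S_j|)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Assume that $[u]_{q_\rho,r}\le A$ and that $\veps$ is small in terms of $A$. Since $\alpha/q_\rho<1-\gamma$, the Strichartz estimates on a step give $[u]_{q_0,r}\lesssim1+\veps A^\alpha[u]_{q_0,r}$. As $\alpha+1<q_0$, we obtain
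\begin{equation}\label{eq:mass2}
[u]_{q_0,r}+[F(u)]_{1,r'}+B\lesssim1 .
\end{equation}
The same estimate for $\nabla u$ shows that $\|u\|_{H^1}$ grows at most by a constant factor on each step. By continuity in $M$, it therefore suffices to prove that $[u]_{q_\rho,r}\le A_0$ with $A_0$ independent of $A$.

Fix a step with $J_k\cap[0,M]=[b_1,b_2]$. Let $b_0=\max\{0,b_1-4\}$ and $\cA=\cA_{b_1/2}\cap[0,b_2]$, so that $[b_1,b_2]\subset\cA\subset[b_1-2,b_2]$. Write
\[
\|G\|_{(\nu)}=[1_\cA G]_{q_\nu,r}.
\]
We have to bound $\|u\|_{(\rho)}$. The parameters $\eta,\eta_1,m,K_0$ below are chosen in this order and depend only on $\alpha$ and $R$. The number $\veps$ is small in terms of these and of $A$.

\smallskip
\emph{Step 1. The part behind the cut.} Let $w(t)=\vphi+\int_{[0,t]\setminus\cA}f'(s)\,ds$. We claim that
\begin{equation}\label{eq:w}
\|T_\Gamma w\|_{(2\rho)}+\sup_{b_0\le t\le b_2}\|w(t)\|_2\le C_0,\qquad C_0=C_0(\alpha,R).
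\end{equation}
Let $t\in\cA$. Lemma \ref{lem:past} gives $\|T_{\Gamma(t)}f(b_0)\|_r\lesssim1$. Now consider the times $s\in[b_0,t]\setminus\cA$. Those in the step of $t$ or in the preceding step contribute $O(\veps A^{\alpha+1})$ to the first norm, by \eqref{eq:duh}. For the others, Lemma \ref{lem:cut}(ii) and \eqref{eq:mass2} bound the contribution in $L^r$ by a constant times $\sum_{1\le j\le5/\veps}\veps(j\veps)^{-\gamma}\lesssim1$.

Next, $f-w$ vanishes at $b_0$. Since $\re\la iF(u),u\ra=0$,
\[
\frac d{dt}\|f-w\|_2^2=-2\cdot1_\cA\re\la iF(u),T_\Gamma w\ra .
\]
The integral of the right--hand side is $O([u]_{q_0,r}^{\alpha+1}\|T_\Gamma w\|_{(2\rho)})$, because $\delta<2\rho$. This proves \eqref{eq:w}.

\smallskip
\emph{Step 2. The frames.} By \eqref{eq:mass2}, $\|\hat w(t)-\hat w(t')\|_\infty\lesssim|t-t'|+\veps$. Let $\mathcal V$ be the union of the unit lattice cubes $\mathsf C$ such that $\|\hat w(t)\|_{L^2(\mathsf C)}\ge\eta_1$ for some $t\in(b_0+\eta_1\mathbb Z)\cap[b_0,b_2]$. There are $O(\eta_1^{-3})$ of them. Take $\psi$ and $m$ from Lemma \ref{lem:mult}.

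For all $t\in[b_0,b_2]$, the function $(1-\psi)w(t)$ satisfies the hypotheses of Lemma \ref{lem:bil}(ii). Moreover, $w$ is constant on the intersection of $\cA$ with each step. Interpolating with \eqref{eq:w}, we can choose $\eta_1$ so small that
\begin{equation}\label{eq:small}
\|T_\Gamma(1-\psi)w\|_{(\rho)}\le\|T_\Gamma(1-\psi)w\|_{(-\rho)}^{1/3}(3C_0)^{2/3}\le\eta .
\end{equation}

Start with $K=K_0\ge2$ and with the centers of the $m$ balls. Whenever two centers are at distance less than $K^{10}$, discard one of them and replace $K$ by $K^{110}$. This ends with a number $K_0\le K\le K_0^{110^m}$ and at most $m$ points $\xi_j$. These points are $K^{10}$-separated, and the balls $\mathcal B_j=\{|\xi-\xi_j|\le K^{1/10}\}$ cover the support of $\psi$. Let $\psi_j=\psi1_{\mathcal B_j}$. Let $\Pi_j$ be the Fourier projection onto the cube $\xi_j+[-K,K]^3$; it is bounded on $L^r$ and $L^{r'}$ uniformly in $K$ and $\xi_j$.

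For $t\ge b_0$ define $z_j(t)\in\Pi_jL^2$ by the system
\begin{equation}\label{eq:zj}
z_j(t)=\psi_jw(t)+i\int_{\cA\cap[0,t]}T_{-\Gamma}\Pi_j\bigl(F(\zeta_j+W)-F(W)\bigr)\,ds,
\end{equation}
where $\zeta_j=T_\Gamma z_j$ and $W=u-\sum_j\zeta_j$. By Bernstein's inequality this is an ordinary differential equation with locally Lipschitz right--hand side. It can be solved as long as the $z_j$ stay bounded in $L^2$. Subtracting \eqref{eq:zj} from the equation for $f$, we find
\begin{equation}\label{eq:W}
T_{-\Gamma}W=(1-\psi)w+i\int_{\cA\cap[0,t]}T_{-\Gamma}\Bigl(F(W)+H+\sum_j(1-\Pi_j)\bigl(F(\zeta_j)+G_j\bigr)\Bigr)ds,
\end{equation}
where
\begin{align*}
G_j&=F(\zeta_j+W)-F(\zeta_j)-F(W),\\
H&=F(u)-F(W)-\sum_j\bigl(F(\zeta_j+W)-F(W)\bigr).
\end{align*}
These are sums of second differences of $F$, so
\begin{align*}
|G_j|&\lesssim|\zeta_j||W|\bigl(|\zeta_j|+|W|\bigr)^{\alpha-1},\\
|H|&\lesssim\sum_{j\ne j'}|\zeta_j||\zeta_{j'}|\Bigl(|W|+\sum_l|\zeta_l|\Bigr)^{\alpha-1}.
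\end{align*}

We run a second continuity argument. Let $b\in[b_0,b_2]$, restrict all norms to $t\le b$, and assume
\begin{equation}\label{eq:boot2}
\|W\|_{(\rho)}\le2\eta\le1,\qquad\sup_{b_0\le t\le b}\|W(t)\|_2\le C_0+1 .
\end{equation}
This holds with strict inequalities for $W$ at $b=b_0$. The $z_j$ are orthogonal, so \eqref{eq:boot2} gives $\|z_j\|_2\lesssim1$. On each step, $\int\|z_j'\|_2\,dt\le C_K\veps$, where $C_K$ denotes constants that also depend on $K$. Thus Lemma \ref{lem:transfer} applies to $z_j$ with negligible errors. We use it below without further mention.

\smallskip
\emph{Step 3. The energy in one frame.} Fix $j$ and drop it from the notation. Multiplying all profiles by $e^{-i\xi_j\cdot x}$ is a Galilean transformation, which preserves the equations and the Lebesgue norms. So we may assume $\xi_j=0$. Let $\cN(t)=1+\sup_{[b_0,t]}\|\nabla z\|_2$.

Let $J$ be an interval contained in $\cA$ and in one step, and let $t_*=\min J$. For dyadic $L\ge1$ we claim that
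\begin{equation}\label{eq:G}
\begin{aligned}
\frac1\veps\Bigl\|1_{L\le|\xi|<2L}\int_JT_{-\Gamma}G\,ds\Bigr\|_2\lesssim{}&L^{-\kappa}\cN(t_*)^y\\
&+1_{L\le4K}\bigl(\|1_{|\xi|\ge L/2}\,z(t_*)\|_2+C_K\veps\bigr).
\end{aligned}
\end{equation}
To prove this, pair the integral with a unit vector $g\in L^2$ whose frequencies lie in the annulus. Split the first factor $\zeta$ in the bound for $G$ at $|\xi|=L/2$.

For the low part, apply Lemma \ref{lem:bil}(i) with $\nu=\kappa/2$ to its product with $T_\Gamma g$, and put the other factors in the norm $(\rho)$. The time exponents match since $(2\gamma+\kappa)+\alpha(\gamma-\rho)=2$. On $J$ we have $\|\zeta\|_{(\rho)}\lesssim\cN(t_*)^\rho$, which gives the first term. The high part vanishes if $L>4K$. Otherwise, put the factor $|W|$ in the norm $(\rho)$ and all other factors in the norm $(0)$, which is allowed since $\delta<\rho$. This gives the second term.

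The last argument also bounds the frequencies $|\xi|<1$ by $O(1)$. Square summing \eqref{eq:G} and using Young's inequality and \eqref{eq:exps}, we obtain
\begin{equation}\label{eq:G2}
\Bigl\|\nabla\Pi\int_JT_{-\Gamma}G\,ds\Bigr\|_2\lesssim\veps\bigl(K^{1-\kappa}\cN(t_*)^y+\cN(t_*)\bigr)\lesssim\veps\bigl(\cN_*+\cN(t_*)\bigr),
\end{equation}
where $\cN_*=K^{1-\rho-\kappa'}$.

Off $\cA$ we have $\|\nabla z'\|_2\lesssim K^{1/4}\|F(u)\|_1$. On $\cA$, differentiating $\|\nabla z\|_2^2$ and $P(\zeta)$ gives
\[
\frac d{dt}\|\nabla z\|_2^2=\frac1{\Gamma'}\frac d{dt}P(\zeta)-2\re\la iG,\Delta\zeta\ra-\frac2{\Gamma'}\re\la F(\zeta),T_\Gamma z'\ra .
\]
The integral of the last term is at most $C_K\veps$. In the middle term we replace $z(t)$ by $z(t_*)$ on each step, at a cost of $C_K\veps^2$ per step, and use \eqref{eq:G2}.

For the first term we use Lemma \ref{lem:cut}(iii), so we need $\zeta$ at a peak $t_l$. Here $\Gamma(t_l)-\Gamma(s)\ge t_l-s$ for all $s\le t_l$. In \eqref{eq:zj}, the last step before $t_l$ contributes at most $C_K\veps$. We apply the dispersive estimate to the earlier steps, using $\|\zeta\|_{(0)}+\|W\|_{(0)}\lesssim1$. This gives
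\[
\|\zeta(t_l)\|_r\lesssim K^{1/10}+C_K\veps+\sum_{1\le l'\le5/\veps}\veps(l'\veps)^{-\gamma}\lesssim K^{1/10},
\]
and hence $P(\zeta(t_l))\lesssim K\le\cN_*^2$. Altogether, for small $\veps$,
\[
\cN(t)^2\lesssim\cN_*^2+K^{1/4}\cN(t)+\int_{b_0}^t\cN(s)^2\,ds .
\]
Gronwall's inequality yields $\cN(b)\lesssim\cN_*$.

\smallskip
\emph{Step 4. The remainder.} We estimate the terms of \eqref{eq:W}, staying at first in the frame of Step 3. By the dual Strichartz estimate and H\"older's inequality,
\[
\Bigl\|\nabla\int_JT_{-\Gamma}F(\zeta)\,ds\Bigr\|_2\lesssim\veps\|\zeta\|_{(\delta/\alpha)}^\alpha\|\nabla\zeta\|_{(0)}\lesssim\veps\cN_*^{1+\delta}.
\]
Combine this with \eqref{eq:G} for $L\ge K/2$. Since $\kappa>\rho$ and $K^{-\kappa}\cN_*^y=\cN_*/K$, we get
\[
\Bigl\|(1-\Pi)\int_JT_{-\Gamma}\bigl(F(\zeta)+G\bigr)\,ds\Bigr\|_{H^\rho}\lesssim\veps K^{\rho-1}\cN_*^{1+\delta}\le\veps K^{\delta-\kappa'} .
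\]
We use this bound for the steps before that of $t$, and \eqref{eq:duh} for the step of $t$. Thus the last sum in \eqref{eq:W} contributes $O(mK^{\delta-\kappa'})+mC_K\veps$ to both norms in \eqref{eq:boot2}.

For $j\ne j'$, Lemma \ref{lem:bil}(i) gives $[1_\cA\zeta_j\zeta_{j'}]_{q_{-\rho}/2,r/2}\lesssim K^{-1}$. Also $\|\zeta_j\|_{(\nu)}\lesssim K^\nu$ for $0\le\nu\le2\rho$. By interpolation,
\[
[1_\cA H]_{\ell,r'}\lesssim m^3K^{-1/3}K^{8\rho/3}K^y\le m^3K^{-1/10}.
\]
Finally, $[1_\cA F(W)]_{\ell,r'}\le(2\eta)^{\alpha+1}$. Summing \eqref{eq:duh} over the $O(1/\veps)$ steps, we conclude that the integral in \eqref{eq:W} contributes at most
\[
C\bigl(\eta^{\alpha+1}+m^3K^{-1/10}+mK^{\delta-\kappa'}\bigr)+mC_K\veps
\]
to both norms in \eqref{eq:boot2}, where $C=C(\alpha,R)$. This is at most $\eta/2$ if we choose $\eta$ small, then $K_0$ large, and then $\veps$ small.

By \eqref{eq:w} and \eqref{eq:small}, both bounds on $W$ in \eqref{eq:boot2} are therefore strict. So they persist up to $b=b_2$. We conclude that
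\[
\|u\|_{(\rho)}\le\|W\|_{(\rho)}+\sum_j\|\zeta_j\|_{(\rho)}\lesssim1+mK^\rho .
\]
Since $K\le K_0^{110^m}$, this bound depends only on $\alpha$ and $R$, as required.
\end{proof}

\end{document}
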